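# Information Distance When Time Counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bennett, Gács, Li, Vitányi and Zurek proved that a single program can translate between two strings in both directions at the cost of the harder direction alone. Their theorem ignores running time. We show that it is false when time is charged as in Levin's complexity and programs may use random bits. Infinitely often a two-way program costs almost twice as much as the harder direction, which is the worst possible ratio. The proof uses no unproved assumption.

We also determine what the theorem requires under a polynomial time bound. It holds for all pairs of strings if and only if information distance can be estimated efficiently. This in turn is equivalent to efficient Slepian–Wolf decoding of individual strings, and to efficient reversible conversion with the optimal numbers of bits supplied and erased. It holds for typical pairs from every efficient source if and only if there are no infinitely-often one-way functions.

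## 1 Introduction

All strings are finite and binary. The conditional Kolmogorov complexity $K(x|y)$ is the size of a smallest program that produces $x$ from $y$. In [BGLVZ98] the *information distance* $E_0(x,y)$ is defined as the size of a smallest program that produces each of $x,y$ from the other. Joining two one-way programs bounds it by about $K(x|y)+K(y|x)$. The Conversion Theorem of that paper shows that the sum can be replaced by the maximum: up to a logarithmic term, $E_0(x,y)$ equals

$$E_1(x,y)=\max\{K(x|y),K(y|x)\}.$$

So the information needed in one direction can always be reused in the other.

The distance was proposed as a measure of similarity in pattern recognition and of cost in reversible computation. Both applications concern machines with limited time. The two-way program of the Conversion Theorem, however, searches through exponentially many strings even when both one-way programs are fast. Its authors point out that this is why their result is compatible with one-way functions. We ask whether reuse of information is still possible when time counts.

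**No Overlap.** Following Levin [Le84], charge a program its length plus the logarithm of its running time, and allow it random bits. Let $Et_0$ and $Et_1$ be the resulting versions of $E_0$ and $E_1$. For strings of total length about $n$, concatenation gives $Et_0\le 2Et_1+O(\log n)$. Our main result, Theorem 3.3, says that for all $\varepsilon>0$ and $C$ infinitely many pairs satisfy

$$Et_0(x,y)>(2-\varepsilon)\,Et_1(x,y)+\log^C n.$$

For these pairs nothing is substantially better than storing two separate programs.

**Overlap Is Compression.** The Conversion Theorem only asserts that certain programs exist. The observation behind this paper is that a time-bounded version of it contains an algorithm. Suppose that $x$ has a description of $k$ bits, and pair $x$ with each of the $2^k$ strings $y$ of length $k$. Different strings $y$ need different two-way programs. If these all have about $k$ bits, they make up a noticeable fraction of all programs of that size. A *random* program therefore has a noticeable chance of compressing $x$ to $k$ bits and expanding it again.

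**Maximum Overlap.** Theorem 3.9 proves a converse. The Conversion Theorem holds in polynomial time exactly when strings with short, fast descriptions can be efficiently told apart from random strings. It also holds exactly when a string can be efficiently recovered from side information and a random linear hash of optimal length.

**Cognitive Distance and Reversible Computation.** Sections 4 and 5 show that the two intended applications depend on the same condition. In particular, the identity $E_0=E_1$ holds in polynomial time if and only if an efficient algorithm estimates the distance. Without time bounds the identity holds although the distance is uncomputable.

**One-Way Functions.** Section 6 treats pairs drawn from an efficient source. For them, one-way functions are the only obstruction.

**Earlier Work.** The closest results concern a different law, symmetry of information. Ronneburger [Ro04] refuted it for Levin's deterministic complexity. Hu, Manor and Oliveira [HMO26] refuted it for randomized versions, and proved lower bounds for estimating conditional complexity. In polynomial time it excludes one-way functions [LM93, LW95], and its average-case form is equivalent to their absence [HILNO23]. Kabanets and Kolokolova [KK25] characterize the chain rule for arbitrarily many strings by an algorithmic condition of the same kind as ours. Time-bounded reversible computation is studied in [LV96]. We know of no earlier treatment of the Conversion Theorem in these settings.

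Our contribution is the passage from two-way programs to compression, without loss in the exponent, and the theorems about distance that follow from it. The remaining methods are known. The contradiction in Section 3.2 follows the plan of Oliveira [Ol19], which rests on [IW01, TV07]. Its learning step is the reduction from learning to refutation of [Va17, KL18]. Decoding a hash with a complexity test follows [Hi22, GK22, GKLO22]. Using the sum of two hashes as a two-way program is a familiar application of Muchnik's theorem [Mu02].

**What Is Not Proved.** We do not prove Theorem 3.3 for deterministic programs. The pairs it provides have distance larger than any prescribed power of $\log n$, but we do not obtain distance comparable to $n$. Their one-way cost may consist largely of running time. Refuting the polynomial-time statement outright would prove $\mathrm{NP}\not\subseteq\mathrm{BPP}$ (Remark 3.10).

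## 2 Time-Bounded Kolmogorov Complexity

We write $l(x)$ for length, $\Lambda$ for the empty string, $\#S$ for cardinality, and $\langle z,x\rangle=1^{l(z)}0zx$. Logarithms are binary. The unbounded complexity $K$ is the prefix version.

Fix a universal multi-tape machine $U$ with a program $p$, an input $x$, and a read-only tape holding an infinite sequence $w$ of fair random bits. It simulates any other machine with a constant addition to the program and a logarithmic factor in time. Programs need not be self-delimiting. Let $U^t(p,x;w)$ be the output if $U$ halts within $t$ steps.

**(2.1) Definition.** Let $\mathrm{pK}^t(x|y)$ be the least $k$ such that, with probability at least $2/3$ over $w$, some $p$ with $l(p)\le k$ satisfies $U^t(p,y;w)=x$. Define $E_0^t(x,y)$ in the same way, requiring both $U^t(p,y;w)=x$ and $U^t(p,x;w)=y$. The value is $\infty$ if there is no such $k$. Put

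$$E_1^t(x,y)=\max\{\mathrm{pK}^t(x|y),\ \mathrm{pK}^t(y|x)\}.$$

The versions that charge for time are

$$\mathrm{pKt}(x|y)=\min_t\,\bigl(\mathrm{pK}^t(x|y)+\lceil\log t\rceil\bigr),$$

$$Et_0(x,y)=\min_t\,\bigl(E_0^t(x,y)+\lceil\log t\rceil\bigr),\qquad Et_1(x,y)=\max\{\mathrm{pKt}(x|y),\ \mathrm{pKt}(y|x)\}.\quad\Diamond$$

The measures $\mathrm{pK}^t$ and $\mathrm{pKt}$ are those of [GKLO22, HLO24].

In $t$ steps only the beginning of a program is read, so a finite value of $\mathrm{pK}^t$ is at most $t+1$. For each $w$, the programs of length at most $k$ produce fewer than $2^{k+1}$ strings. Hence at most $3\cdot2^k$ strings $x$ have $\mathrm{pK}^t(x|y)\le k$. They can be listed from $y,t,k$, so for $t\ge2$,

$$E_1(x,y)\le E_1^t(x,y)+O(\log t).\tag{2.2}$$

With $n=l(x)+l(y)+2$ we also have

$$Et_1(x,y)\le Et_0(x,y)\le \mathrm{pKt}(x|y)+\mathrm{pKt}(y|x)+O(\log n).\tag{2.3}$$

For the upper bound, round the two time bounds up to powers of two and give each direction two separate blocks of $w$. With probability at least $7/9$, each direction has a short program for one of its blocks. Join these programs. Another $O(\log n)$ bits name the blocks and the time bounds, separate the programs, and tell $x$ from $y$.

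## 3 Max Distance

### 3.1 Overlap and compression

**(3.1) Definition.** The pair $(p,w)$ *compresses $x$ to $k$ bits*, given $z$ and in time $t$, if some $y\in\{0,1\}^k$ satisfies

$$U^t(p,\langle z,x\rangle;w)=\langle z,y\rangle,\qquad U^t(p,\langle z,y\rangle;w)=\langle z,x\rangle.$$

A *$(j,t)$-trial* chooses $w$ at random, and chooses $p$ so that each string of length at most $j$ has probability at least $2^{-j-1}$. It succeeds if $(p,w)$ compresses $x$. $\Diamond$

A trial takes just two runs of $U$, since the first run supplies $y$.

**(3.2) Compression Lemma.**

(i) *For fixed $p,w,z,k,t$, at most $2^k$ strings $x$ are compressed.*

(ii) *Suppose that $E_0^t(\langle z,x\rangle,\langle z,y\rangle)\le j$ for a fraction $\beta$ of the strings $y\in\{0,1\}^k$. Then a $(j,t)$-trial succeeds with probability at least $\beta\,2^{k-j}/3$.*

**Proof.** (i) The second equation of Definition 3.1 determines $x$ from $y$.

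(ii) Fix $w$. The first equation determines $y$ from $p$, so different strings $y$ have different two-way programs. Averaging over $w$, the expected number of compressing programs of length at most $j$ is at least $\frac23\beta2^k$. Each is chosen with probability at least $2^{-j-1}$. $\Box$

### 3.2 No overlap

**(3.3) Theorem.** *For all constants $\varepsilon>0$ and $C$ there are infinitely many pairs $x,y$ such that, with $n=l(x)+l(y)+2$,*

$$Et_0(x,y)>(2-\varepsilon)\,Et_1(x,y)+\log^Cn.$$

By (2.3), the constant 2 is optimal.

Suppose that the theorem is false. Then there are a rational $0<\theta<1$ and an integer $C\ge1$ such that all pairs satisfy

$$Et_0(x,y)\le(1+\theta)\,Et_1(x,y)+O(\log^Cn).\tag{3.4}$$

We assume (3.4) for the rest of this subsection. It yields a test that recognizes complexity $k$ in time about $2^{\theta k}$. With this test we can learn a function of cost $\kappa$ and then evaluate it at cost about $\theta\kappa$. Applied to a best algorithm, this forces polynomial space to be easy. Applied once more, it gives small circuits to a function that has none.

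**(3.5) Lemma.** *There is a randomized test $T(z,x,k,\lambda)$, for integers $k,\lambda\ge1$, with the following properties. Put $N=l(z)+l(x)+k+\lambda$.*

(i) *It runs in time $2^{\theta k+O(\log^CN)}$.*

(ii) *If $\mathrm{pKt}(x|z)\le k$, it accepts with probability at least $1-2^{-\lambda}$.*

(iii) *Once its coins and $z,k,\lambda,l(x)$ are fixed, it accepts at most $2^{2k+O(\log^CN)}$ strings $x$.*

**Proof.** Suppose $\mathrm{pKt}(x|z)\le k$. For every $y\in\{0,1\}^k$ we have $Et_1(\langle z,x\rangle,\langle z,y\rangle)\le k+O(\log N)$, since $y$ can be written into a program. By (3.4), the distance $Et_0$ of this pair is at most an easily computed integer

$$L=(1+\theta)k+O(\log^CN).$$

So each $y$ has a $j\in\{0,\dots,L\}$ with $E_0^{2^{L-j}}(\langle z,x\rangle,\langle z,y\rangle)\le j$. One value of $j$ serves a fraction at least $1/(L+1)$ of the strings $y$. By Lemma 3.2, a $(j,2^{L-j})$-trial then succeeds with probability at least $1/M_j$, where

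$$M_j=3(L+1)2^{j-k}.$$

In particular $M_j\ge1$ for this $j$.

For every $j\le L$ with $M_j\ge1$, the test makes $\lceil\lambda M_j\rceil\le2\lambda M_j$ independent $(j,2^{L-j})$-trials. It accepts if one succeeds. This gives (ii). The running time is at most

$$\sum_j2\lambda M_j\,2^{L-j}N^{O(1)}=2^{L-k}N^{O(1)},$$

which gives (i). By Lemma 3.2(i), the number of accepted strings is at most $\sum_j2\lambda M_j2^k\le2^LN^{O(1)}$, which gives (iii). $\Box$

The product $M_j2^{L-j}$ does not depend on $j$: longer programs need more trials but run faster. This is why we obtain the exact constant 2.

From here on Boolean functions take the values $\pm1$. An *$m$-detector* for $f:\{0,1\}^\ell\to\{\pm1\}$ is a function $D$ of $m$ labelled inputs $(u_1,b_1),\dots,(u_m,b_m)$, with values in $[0,1]$, such that for all $u_1,\dots,u_m$:

- $D\ge0.9$ when $b_j=f(u_j)$ for all $j$;
- the average of $D$ over all $2^m$ labellings is at most $0.1$.

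A *context* $\omega$ consists of a position $i$ and labelled inputs for all other positions. Let $D(\omega,u,b)$ be the value with $(u,b)$ in position $i$, and put

$$h_\omega(u)=D(\omega,u,+1)-D(\omega,u,-1).$$

**(3.6) Lemma.** *Let $D$ be an $m$-detector for $f$, let $S$ be a nonempty list of inputs, and put $R=\lceil8m^2\ln(2\#S)\rceil$. There are contexts $\omega_1,\dots,\omega_R$ with*

$$f(u)\sum_{r=1}^Rh_{\omega_r}(u)\ge\frac R{4m}\qquad\text{for all }u\in S.$$

*If $D$ is a $\{0,1\}$-valued oracle and $f$ is given on $S$, they can be found with probability $1-2^{-m}$ in time polynomial in $m,\ell,\#S$.*

**Proof.** Let $\mu$ be any distribution on $S$. Draw $u_1,\dots,u_m$ independently from $\mu$. Let $d_i$ be the expectation of $D$ when the first $i$ labels are correct and the others are uniform. Then $d_m-d_0\ge0.8$.

Choose a context by taking $i$ uniform, inputs from $\mu$, correct labels before position $i$, and uniform labels after it. For a given $i$, a correct label in position $i$ yields expectation $d_i$, and a wrong one yields $2d_{i-1}-d_i$. Thus

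$$\mathbb E_\omega\,\mathbb E_{u\sim\mu}\,f(u)h_\omega(u)=\frac2m\sum_i(d_i-d_{i-1})\ge\frac{1.6}m.$$

The inner expectation is at most 1. So it is at least $1/m$ with probability at least $0.6/m$ over $\omega$.

Now use multiplicative weights, as in boosting [FS97]. Put $\eta=1/(2m)$ and give each $u\in S$ weight 1. In round $r$, let $\mu$ be proportional to the weights and choose $\omega_r$ with $\mathbb E_\mu fh_{\omega_r}\ge1/m$. Then multiply the weight of each $u$ by $1-\eta f(u)h_{\omega_r}(u)$.

The final total weight is at most $\#S\,e^{-\eta R/m}$. Write $V(u)$ for the left side of the claimed inequality. Since $1-s\ge e^{-s-s^2}$ for $|s|\le1/2$, the final weight of $u$ is at least $e^{-\eta V(u)-\eta^2R}$. Therefore

$$V(u)\ge\frac R{2m}-2m\ln\#S\ge\frac R{4m}.$$

For the algorithm, sample polynomially many contexts in each round and compute their correlations exactly. $\Box$

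For a function $f$ on a finite set of strings and an advice string $a$, let $\mathrm{cost}(f|a)$ be the least $l(p)+\lceil\log t\rceil$ such that for every input $u$,

$$\Pr_w\,[\,U^t(p,\langle a,u\rangle;w)=f(u)\,]\ge2/3.$$

**(3.7) Lemma.** *Let $m$ be large enough, $\ell\le m$ and $l(a)\le m^7$. Let $f$ be a function on $\{0,1\}^\ell$ with $\mathrm{cost}(f|a)\le\kappa\le m/3$. There is a randomized procedure, specified by $a,\ell,m,\kappa$ alone and running in time $2^{\theta\kappa+O(\log^Cm)}$, such that:*

(i) *its acceptance probability is an $m$-detector for $f$;*

(ii) *with probability at least $1-2^{-m}$, fixing its coins gives a $\{0,1\}$-valued $m$-detector for $f$.*

**Proof.** Put $z=\langle a,u_1\cdots u_m\rangle$. The string $x$ of correct labels can be computed from $z$ by running the program for $f$ on each $u_j$ a logarithmic number of times and taking majorities. Hence $\mathrm{pKt}(x|z)\le k$ for a fixed $k=\kappa+O(\log m)$.

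The procedure runs $T(z,b_1\cdots b_m,k,m^2+m)$. For any coins and any $z$ it accepts at most $2^{2m/3+O(\log^Cm)}\le2^m/10$ labellings. For each $z$ it rejects the correct labelling with probability at most $2^{-m^2-m}$. This proves (i). There are at most $2^{m^2}$ choices of $u_1,\dots,u_m$, so a union bound proves (ii). $\Box$

Note that the procedure never runs the program for $f$. It only relies on that program's existence.

We use the following theorem of Trevisan and Vadhan [TV07]. There are a PSPACE-complete Boolean function $F$ on strings and an increasing polynomial $q$ with two properties.

- *Downward reduction.* The value $F(u)$ is computable in polynomial time with an oracle for $F$ on shorter strings.
- *Self-correction.* A probabilistic polynomial-time algorithm computes $F(u)$, with probability at least $2/3$, from any oracle that agrees with $F$ on all but a fraction $1/q(l(u))$ of the strings of length $l(u)$.

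Let $F_{\le\ell}$ be the restriction of $F$ to strings of length at most $\ell$.

**(3.8) Lemma.** $\mathrm{cost}(F_{\le\ell}|\Lambda)=O(\log^C\ell)$.

**Proof.** Let $\ell$ be large and let $\kappa$ be this cost. As $F\in\mathrm{PSPACE}$, we have $\kappa\le\ell^b$ for a constant integer $b\ge1$. Put $m=3\ell^b$. We describe a new algorithm for $F_{\le\ell}$ that needs to know only $\ell$ and $\kappa$.

For $i=0,\dots,\ell$ it builds a function $g_i$ that agrees with $F$ on all but a fraction $1/q(\ell)$ of the strings of length $i$. Stage $i$ has four steps.

1. Fix and store coins for the procedure of Lemma 3.7, with input length $i$ and empty advice. Call the resulting function $D$.
2. Draw a list $S$ of $m^5q(\ell)$ independent uniform strings of length $i$.
3. Compute $F$ on $S$ by downward reduction. Answer each query by self-correction from an earlier $g_j$, repeated to reduce the error to $2^{-m}$.
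4. Find contexts by Lemma 3.6, and let $g_i$ be the sign of $\sum_rh_{\omega_r}$.

Suppose the earlier stages succeeded. Except with probability $2^{-m}m^{O(1)}$, the function $D$ is a detector, the labels are correct, and $g_i$ agrees with $F$ on $S$.

For fixed $D$ there are $2^{O(m^2R)}=2^{O(m^4\log m)}$ lists of contexts. A list whose sign function errs on more than a fraction $1/q(\ell)$ of all inputs agrees with $F$ on $S$ with probability at most $e^{-m^5}$. By a union bound, $g_i$ has the required accuracy except with negligible probability. After the last stage, self-correction computes $F(u)$ for the given $u$.

Evaluating $g_i$ takes $2R$ calls to its own $D$ and no calls to earlier stages. The whole algorithm therefore makes polynomially many calls to detectors, and runs in time $2^{\theta\kappa+O(\log^C\ell)}$. Its description has $O(\log\ell)$ bits. Since $\kappa$ is the least possible cost,

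$$\kappa\le\theta\kappa+O(\log^C\ell).$$

As $\theta<1$, the lemma follows. $\Box$

**Proof of Theorem 3.3.** Let $s$ be large. By counting, some function on $s$ bits has no circuit of size $2^{s/2}$. Let $f$ be the lexicographically first one. It is computable in space $2^{O(s)}$. Hence it reduces, in time $2^{O(s)}$, to $F$ on strings of length $2^{O(s)}$. Lemma 3.8 gives

$$\mathrm{cost}(f|\Lambda)=O(s^C).$$

Put $m=s^{C+1}$. Suppose that $\mathrm{cost}(f|a)\le\kappa\le m/3$ and $l(a)\le m^7$. Apply Lemma 3.6 to the detector of Lemma 3.7(i), with $S=\{0,1\}^s$. Append the resulting contexts to $a$, obtaining advice $a'$ that is longer by $O(m^3s^2)$ bits.

Given $a'$ and $u$, estimate each $h_{\omega_r}(u)$ to within $1/(8m)$ by polynomially many runs of the procedure. The margin in Lemma 3.6 ensures that the sum of the estimates has the sign $f(u)$. Apart from the advice, this algorithm needs only $s,m,\kappa$ and $l(a)$. So

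$$\mathrm{cost}(f|a')\le\theta\kappa+O(\log^Cm),$$

with a constant that does not depend on $a$ or $\kappa$. The right side is again at most $m/3$.

Start with $a=\Lambda$ and repeat this step $s$ times. The advice stays within $O(m^3s^3)\le m^7$ bits, and the final cost is at most

$$\theta^sm+O(\log^Cm)=O(\log^Cs).$$

Reduce the error of the final algorithm below $2^{-s}$ by repetition, and fix coins that work for all inputs. This gives a circuit for $f$ of size $2^{O(\log^Cs)}<2^{s/2}$, contrary to the choice of $f$. Thus (3.4) is false. $\Box$

The one-way programs in this proof do not depend on $w$. The theorem therefore remains true if $Et_1$ is defined with the larger private-coin complexity rKt of [Ol19], whether or not the two-way program may depend on $w$.

### 3.3 Maximum overlap

We turn to polynomial time bounds. In this subsection and in Sections 4 and 5, the bound $t$ always exceeds the total length of the two strings concerned by at least 2, and algorithms receive $t$ in unary. Matrices are over the field with two elements.

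**(3.9) Theorem.** *The following are equivalent.*

(a) **Conversion.** *There is a polynomial $\tau$ such that for all $x,y,t$,*

$$E_0^{\tau(t)}(x,y)\le E_1^t(x,y)+\log\tau(t).$$

(b) **Recognition.** *There are a constant $c$ and a probabilistic polynomial-time test on $z,x,t$ with two properties. It accepts with probability at least $0.999$ if $\mathrm{pK}^t(x|z)\le l(x)-c\log t$. For all $z,t,m$, it accepts a uniform $x\in\{0,1\}^m$ with probability at most $0.001$.*

(c) **Decoding.** *There are a constant $c$ and a probabilistic polynomial-time decoder with the following property. Let $m\ge\mathrm{pK}^t(x|z)+c\log t$, and let $A$ be a uniform $m\times l(x)$ matrix. Then the decoder recovers $x$ from $z,t,A,Ax$ with probability at least $0.99$.*

**Proof.** (a)$\Rightarrow$(b). Let $m=l(x)$ and $k=\lfloor m-c\log t\rfloor$, and reject if $k<0$. Suppose $\mathrm{pK}^t(x|z)\le k$. For a fixed polynomial $t'$ in $t$, all $y\in\{0,1\}^k$ satisfy $E_1^{t'}(\langle z,x\rangle,\langle z,y\rangle)\le k+O(1)$. By (a), there is a polynomial $t''$ in $t$, independent of $c$, such that these pairs have $E_0^{t''}\le j$, where $j=k+\lfloor\log t''\rfloor$.

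By Lemma 3.2 a $(j,t'')$-trial succeeds with probability at least $1/(3t'')$. Make $21t''$ trials and accept if one succeeds. The error is at most $e^{-7}<0.001$. A uniform $x$ is accepted with probability at most $21t''2^{k-m}\le21t''t^{-c}$, which is at most $0.001$ for large $c$.

(b)$\Rightarrow$(c). Put $\delta=0.001$. If $m\ge l(x)+10$, then $A$ has full column rank with probability at least $1-\delta$, and Gaussian elimination finds $x$. So assume $m<t+10$. Set aside the last $\lceil c'\log t\rceil$ rows, with $c'$ chosen below. Let $B$ consist of the other rows $a_1,\dots,a_r$.

For a fixed polynomial $t'$ in $t$ and *every* $B$,

$$\mathrm{pK}^{t'}(Bx\,|\,\langle z,B\rangle)\le\mathrm{pK}^t(x|z)+O(\log t).$$

Take the constant in (c) sufficiently larger than $c'$. Then the test, with condition $\langle z,B\rangle$ and time bound $t'$, accepts $Bx$ with probability at least $1-\delta$. It accepts a uniform $r$-bit string with probability at most $\delta$.

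Let $\phi_i$ be the acceptance probability when the first $i$ rows and their products with $x$ are kept, and the later rows and products are replaced by independent uniform ones. It is a function of $a_1,\dots,a_i$. We have $\phi_0\le\delta$, and always $\phi_r\ge1-\delta$. Put

$$\alpha_i=\mathbb E[\phi_i\mid a_1,\dots,a_{i-1}]-\phi_{i-1}.$$

Let $\sigma$ be the first $i$ with $\alpha_i>\delta/r$, or $r+1$ if there is none. The event $i<\sigma$ is determined by $a_1,\dots,a_{i-1}$. Hence

$$\mathbb E\,\phi_{\sigma-1}=\phi_0+\mathbb E\sum_{i<\sigma}\alpha_i\le2\delta.$$

It follows that $\Pr[\sigma=r+1]\le2\delta/(1-\delta)<3\delta$.

For each $i$, the decoder can form the following predictor of $a\cdot x$. Keep the first $i-1$ rows and products. Put $a$ and a uniform bit $b$ in position $i$, and fill the later positions uniformly. Output $b$ if the test accepts, and $1-b$ otherwise. For uniform $a$, the prediction is correct with probability $\frac12+\alpha_i$.

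The Goldreich–Levin theorem [GL89] turns a predictor of advantage $\gamma$ into a list that contains $x$ with probability at least $1-\delta$, in time polynomial in $l(x)$ and $1/\gamma$. Apply it for every $i$ with $\gamma=\delta/r$. The combined list contains $x$ with probability at least $1-4\delta$. Its size is bounded by a polynomial in $t$ that does not depend on $c'$.

The rows set aside are independent of the list. For large $c'$ they exclude every wrong candidate with probability at least $1-\delta$. The total error is at most $5\delta<0.01$.

(c)$\Rightarrow$(a). We may assume that $E_1^t(x,y)$ is finite. Read from $w$ a matrix $A$ with $m=E_1^t(x,y)+\lceil c\log t\rceil$ rows and $t$ columns. To multiply a shorter string by $A$, use the initial columns. The program consists of

$$Ax\oplus Ay$$

and the numbers $t$, $m$ and $l(x)+l(y)$. Given $x$, it computes $l(y)$ and $Ay$, and decodes $y$ using further bits of $w$. Given $y$, the same instructions produce $x$. Both directions succeed with probability at least $0.98$. $\Box$

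**(3.10) Remark.** If $\mathrm{NP}\subseteq\mathrm{BPP}$, then (b) holds: draw seven tapes $w$ and ask whether one of them admits a short enough program for $x$.

Random tapes are inessential in (a) under a standard assumption, namely that some problem solvable in time $2^{O(n)}$ needs circuits of size $2^{\Omega(n)}$. The generator of [IW97] then replaces the tape in the last part of the proof by a seed of $O(\log t)$ bits. Conversely, the deterministic form of (a) gives (b) by the same proof, with a constant number of sampled tapes placed in the condition $z$. $\Diamond$

## 4 Cognitive Distance

The distance $E_1$ detects every effective similarity, but no algorithm computes it. A usable substitute should detect every similarity exhibited by fast programs. It should also never call two strings close when they are far apart in $E_1$. By (2.2) these demands are consistent.

**(4.1) Theorem.** *The conditions of Theorem 3.9 hold if and only if a probabilistic polynomial-time algorithm computes from $x,y,t$ a number $\widetilde E$ such that, with probability at least $0.9$,*

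$$E_1(x,y)-O(\log t)\le\widetilde E\le E_1^t(x,y)+O(\log t).$$

**Proof.** Assume (c). For each $m\le l(x)$, draw a matrix $A$ with $m$ rows and try to decode $x$ from $y,t,A,Ax$. Let $\widetilde K$ be the least $m$ for which this succeeds, or $l(x)$ if there is none. With probability at least $0.99$ we have $\widetilde K\le\mathrm{pK}^t(x|y)+O(\log t)$.

For fixed $y,t,m$ and a fixed length, the success probabilities of all strings of that length are computable and sum to at most $2^m$. So if attempt $m$ succeeds with probability at least $1/(100t)$, then $K(x|y)\le m+O(\log t)$. By a union bound over the at most $t$ attempts, $\widetilde K\ge K(x|y)-O(\log t)$ with probability at least $0.99$. Repeat with $x$ and $y$ exchanged, and output the larger value.

Conversely, reduce the error of the estimate to $10^{-4}$ by taking medians. To test $x$ given $z$, estimate the distance between $\langle z,x\rangle$ and $\langle z,\Lambda\rangle$, with a suitable time bound polynomial in $t$. Accept if $\widetilde E\le l(x)-\frac c2\log t$.

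If $\mathrm{pK}^t(x|z)\le l(x)-c\log t$, a correct estimate is at most $l(x)-c\log t+O(\log t)$. For all but a fraction $10^{-4}$ of the strings $x$ we have $K(x|z)\ge l(x)-O(1)$, and a correct estimate is at least $l(x)-O(\log t)$. For large $c$ this gives (b). $\Box$

## 5 Reversible Computation and Sum Distance

A reversible program that takes $x$ to $y$, and is itself left unchanged, can be run backward in the same time. With $O(\log n)$ bits to choose the direction, it is a two-way program. So the lower bound of Theorem 3.3 applies to such programs as well.

The sum distance of [BGLVZ98] concerns a reversible machine that takes $\langle p,x\rangle$ to $\langle q,y\rangle$. Here $p$ is supplied and consumed, and $q$ must be erased afterward. Without a time bound, about $K(y|x)$ supplied bits and $K(x|y)$ erased bits suffice. We give the machine the read-only tape $w$, whose head must end where it began.

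**(5.1) Theorem.** *The conditions of Theorem 3.9 hold if and only if there are a reversible machine and a polynomial $\tau$ with the following property. Whenever $E_1^t(x,y)$ is finite, with probability at least $2/3$ over $w$ the machine takes some $\langle p,x\rangle$ to some $\langle q,y\rangle$ within $\tau(t)$ steps, where*

$$l(p)\le\mathrm{pK}^t(y|x)+\log\tau(t),\qquad l(q)\le\mathrm{pK}^t(x|y)+\log\tau(t).$$

**Proof.** Assume (c). Read from $w$ matrices $A$ and $B$ with just enough rows for (c) to decode $x$ given $y$, and $y$ given $x$, respectively. Let $p$ be $By$ and let $q$ be $Ax$, each preceded by $t$ and the dimensions of both matrices.

With probability at least $0.98$ both decodings succeed. Then a fixed polynomial-time algorithm takes $\langle p,x\rangle$ to $\langle q,y\rangle$, and another takes it back. Bennett's construction [Be73; BGLVZ98, Section 5] combines two such algorithms into one reversible machine, with polynomial overhead and no other garbage.

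Conversely, apply the property to $\langle z,x\rangle$ and $\langle z,\Lambda\rangle$, with a suitable time bound polynomial in $t$. Now $l(p)=O(\log t)$, so a test can try every $p$. It accepts if some run ends with $\langle z,\Lambda\rangle$ and with garbage of length at most $l(x)-\frac c2\log t$.

For large $c$, this happens with probability at least $2/3$ when $\mathrm{pK}^t(x|z)\le l(x)-c\log t$. For fixed $w$ and $z$, reversibility makes the garbage determine $x$. So at most a fraction $2t^{-c/2}$ of the strings $x$ is accepted. Seven independent repetitions give (b). $\Box$

## 6 Sampled Pairs

An *efficient source* is a probabilistic algorithm that, in time polynomial in $n$, samples a distribution $\mu_n$ on pairs of strings. A polynomial-time function is *infinitely-often one-way* if, for every probabilistic polynomial-time algorithm and every polynomial $q$, there are infinitely many $n$ at which the algorithm inverts it on a uniform $n$-bit input with probability below $1/q(n)$.

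We use two known facts.

- If such a function exists, there is a polynomial-time $G:\{0,1\}^n\to\{0,1\}^{2n}$ whose output no probabilistic polynomial-time test distinguishes from uniform with inverse polynomial advantage for all large $n$ [HILL99].
- If none exists, then for every polynomial-time $g$ and polynomial $q$ there is a probabilistic polynomial-time $I$ such that, for all large $n$ and uniform $\rho\in\{0,1\}^n$, the pair $(g(\rho),I(1^n,g(\rho)))$ is within statistical distance $1/q(n)$ of $(g(\rho),\rho)$ [IL89].

**(6.1) Theorem.** *The following are equivalent.*

(i) *There is no infinitely-often one-way function.*

(ii) *For every efficient source and polynomial $q$ there is a polynomial $\tau$ such that, for all large $n$, with probability at least $1-1/q(n)$ under $\mu_n$,*

$$E_0^{\tau(n)}(x,y)\le E_1(x,y)+\log\tau(n).$$

(iii) *For every polynomial $t$, statement* (ii) *holds with $E_1^{t(n)}$ in place of $E_1$.*

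**Proof.** (i)$\Rightarrow$(ii). Write $\mu=\mu_n$ and $Q=12q(n)$, where we may assume $q(n)\ge1$. Before hashing, pad strings injectively to a common polynomial length. Let the source use $r$ random bits $\rho$. Let $M$ be the least power of two above $r+\log Q+1$. For a matrix $A$ with $M$ rows, let $A_m$ consist of its first $m$ rows. Apply the second fact to

$$g(\rho,A,m)=(y,A,m,A_mx),\qquad1\le m\le M,$$

where $(x,y)$ is the pair sampled with $\rho$. Require statistical error at most $1/(Q^2M)$. The decoder inverts $g$ and returns the first string of the pair sampled by the preimage.

Fix $x,y,m$. An exact preimage sampler draws $x'$ from $\mu(\cdot\,|y)$ conditioned on $A_mx'=A_mx$. Each $x'\ne x$ meets this condition with probability $2^{-m}$ over $A$. So the exact sampler errs with probability at most $2^{-m}/\mu(x|y)$. By Markov's inequality, outside a set of pairs of probability $1/Q$, the actual decoder has additional error at most $1/Q$ for every $m$. Build a second decoder for $y$ given $x$ in the same way.

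Take

$$m=\left\lceil\log\frac Q{\min\{\mu(x|y),\mu(y|x)\}}\right\rceil\le M.$$

The program consists of $A_mx\oplus A_my$, the numbers $n,m$, and $O(\log n)$ bits that tell $x$ from $y$. It reads $A$ and the decoders' coins from $w$. Outside the two exceptional sets, it works in both directions with probability at least $1-4/Q\ge2/3$.

By Kraft's inequality, $\mu(x|y)\ge2^{-K(x|y)}/Q$ outside a set of probability $1/Q$, and likewise with $x$ and $y$ exchanged. For the remaining pairs, $m\le E_1(x,y)+2\log Q+1$. The four exceptional sets have total probability at most $4/Q<1/q(n)$.

(ii)$\Rightarrow$(iii). This follows from (2.2).

(iii)$\Rightarrow$(i). Suppose that $G$ exists. Sample independent uniform $s,y\in\{0,1\}^n$ and output the pair $\langle\Lambda,G(s)\rangle$, $\langle\Lambda,y\rangle$. For a suitable polynomial $t$, every such pair has $E_1^{t(n)}\le n+O(1)$. By (iii), with probability at least $1/2$ it has $E_0^{\tau(n)}\le j$, where $j=n+O(\log n)$.

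Apply Lemma 3.2 with $k=n$ and average over $s$. A single $(j,\tau(n))$-trial succeeds on $G(s)$ with probability at least $2^{n-j}/6=n^{-O(1)}$. It succeeds on a uniform string of length $2n$ with probability at most $2^{-n}$. This distinguishes the two for all large $n$, a contradiction. $\Box$

**(6.2) Remark.** The last argument is quantitative. Suppose that polynomial-time tests distinguish $G$ from uniform with advantage at most $2^{-\alpha n}$ for large $n$, where $0<\alpha<1$. Then for every polynomial $\tau$ and every $\varepsilon>0$, all but a fraction $O(2^{-\varepsilon n})$ of the sampled pairs have $E_0^{\tau(n)}>(1+\alpha-\varepsilon)n$. Both of their one-way programs are fast and have $n+O(1)$ bits. $\Diamond$

## 7 Relations Between Information Distances

The table records when a two-way program costs no more than the harder direction, up to a logarithmic term.

| Treatment of time | Does the maximum suffice? |
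|---|---|
| Ignored | Always [BGLVZ98] |
| Charged logarithmically, randomized programs | No; the worst ratio is 2 (Theorem 3.3) |
| Polynomial bound, all pairs | Exactly when the distance can be estimated efficiently (Theorems 3.9 and 4.1) |
| Polynomial bound, sampled pairs | Exactly when there are no infinitely-often one-way functions (Theorem 6.1) |

It remains open whether the second line holds for Levin's deterministic complexity. The test obtained from Lemma 3.2 chooses programs at random, and the proof of Theorem 3.3 needs the programs under study to be able to run that test.

## References

[Be73] C. H. Bennett. Logical reversibility of computation. *IBM J. Res. Develop.* 17, 1973.

[BGLVZ98] C. H. Bennett, P. Gács, M. Li, P. M. B. Vitányi, W. H. Zurek. Information distance. *IEEE Trans. Inform. Theory* 44, 1998. arXiv:1006.3520.

[FS97] Y. Freund, R. E. Schapire. A decision-theoretic generalization of on-line learning and an application to boosting. *J. Comput. System Sci.* 55, 1997.

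[GK22] H. Goldberg, V. Kabanets. A simpler proof of the worst-case to average-case reduction for polynomial hierarchy via symmetry of information. ECCC, 2022.

[GKLO22] H. Goldberg, V. Kabanets, Z. Lu, I. C. Oliveira. Probabilistic Kolmogorov complexity with applications to average-case complexity. CCC 2022.

[GL89] O. Goldreich, L. A. Levin. A hard-core predicate for all one-way functions. STOC 1989.

[Hi22] S. Hirahara. Symmetry of information from meta-complexity. CCC 2022.

[HILL99] J. Håstad, R. Impagliazzo, L. A. Levin, M. Luby. A pseudorandom generator from any one-way function. *SIAM J. Comput.* 28, 1999.

[HILNO23] S. Hirahara, R. Ilango, Z. Lu, M. Nanashima, I. C. Oliveira. A duality between one-way functions and average-case symmetry of information. STOC 2023.

[HLO24] S. Hirahara, Z. Lu, I. C. Oliveira. One-way functions and pKt complexity. TCC 2024.

[HMO26] J. Hu, Y. Manor, I. C. Oliveira. Failure of symmetry of information for randomized computations. STOC 2026.

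[IL89] R. Impagliazzo, M. Luby. One-way functions are essential for complexity based cryptography. FOCS 1989.

[IW97] R. Impagliazzo, A. Wigderson. P = BPP if E requires exponential circuits. STOC 1997.

[IW01] R. Impagliazzo, A. Wigderson. Randomness vs time: derandomization under a uniform assumption. *J. Comput. System Sci.* 63, 2001.

[KK25] V. Kabanets, A. Kolokolova. Kolmogorov's approach to P vs. NP: chain rules for time-bounded Kolmogorov complexity. ECCC TR25-089, revised 2026.

[KL18] P. K. Kothari, R. Livni. Improper learning by refuting. ITCS 2018.

[Le84] L. A. Levin. Randomness conservation inequalities; information and independence in mathematical theories. *Inform. and Control* 61, 1984.

[LM93] L. Longpré, S. Mocas. Symmetry of information and one-way functions. *Inform. Process. Lett.* 46, 1993.

[LV96] M. Li, P. M. B. Vitányi. Reversibility and adiabatic computation: trading time and space for energy. *Proc. Roy. Soc. London A* 452, 1996.

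[LW95] L. Longpré, O. Watanabe. On symmetry of information and polynomial time invertibility. *Inform. and Comput.* 121, 1995.

[Mu02] An. A. Muchnik. Conditional complexity and codes. *Theoret. Comput. Sci.* 271, 2002.

[Ol19] I. C. Oliveira. Randomness and intractability in Kolmogorov complexity. ICALP 2019.

[Ro04] D. Ronneburger. *Kolmogorov Complexity and Derandomization*. PhD thesis, Rutgers University, 2004.

[TV07] L. Trevisan, S. Vadhan. Pseudorandomness and average-case complexity via uniform reductions. *Comput. Complexity* 16, 2007.

[Va17] S. Vadhan. On learning vs. refutation. COLT 2017.
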